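\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\E}{\mathrm E}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sP}{\mathsf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\LPL}{\mathrm{LPL}}
\DeclareMathOperator{\tr}{tr}

\title{Sharp minimax estimation of the pairwise interaction function of Gibbs point processes using basis expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pairwise interaction Gibbs point process is specified by an activity and by a function $\phi$ of the distance between two points. Ba, Coeurjolly and Cuevas-Pacheco proposed to estimate $g=\log\phi$ by maximizing the pseudolikelihood over $K$ terms of an orthogonal series. This paper determines how accurately $g$ can be estimated in a window of volume $n$. We bound the risk of the series estimator by a multiple of $K/n$ plus the squared approximation error, and prove a central limit theorem with an explicit variance. We then find the local minimax risk over Sobolev ellipsoids of every order $s>0$, including its exact constant. It is attained by shrinking the pseudolikelihood coefficients, and one data-driven estimator attains it for all $s>1/2$. No mixing or uniqueness is assumed, so phase transitions are covered. The minimax risk is taken over all boundary conditions. In dimension one, or at low activity, it is unchanged if only stationary processes are allowed.
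\end{abstract}

\section{Introduction}

Gibbs point processes describe attraction and repulsion between points through a conditional intensity, see \cite{dereudre}. In the homogeneous pairwise model, the intensity at $u$ given a configuration $\bx$ is $\beta\prod_{v\in\bx}\phi(|v-u|)$. We study the nonparametric estimation of $g=\log\phi$ from one realization in a window of volume $n$. The difficulty is that the data are dependent and their moments are not explicit. Their law need not even be determined by $\beta$ and $\phi$.

Earlier work on this problem falls into three groups.
\begin{itemize}
\item Diggle, Gates and Stibbard \cite{dgs} invert an approximate equation linking $\phi$ to the pair correlation function. Morsli \cite{morsli} studies consistency and uniform rates for a kernel estimator built on isolated pairs of points.
\item Bayesian procedures are developed in \cite{hp,bm}, and recently, with basis expansions, in \cite{hassett}.
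\item The closest work is that of Ba, Coeurjolly and Cuevas-Pacheco \cite{bcc}, whose estimator we use. Write $g=\sum_k\theta_k\varphi_k$ with $\|\varphi_k\|_\infty=O(k^m)$. Their Theorem~1 bounds the integrated squared error of the $K$-term estimator by
\begin{equation}\label{old}
O_{\mathrm P}\Big(K^{m\vee1}/n+Ka_K^2\Big),\qquad a_K=\sum_{k>K}k^m|\theta_k|,
\end{equation}
and states asymptotic normality. On a cosine Sobolev ellipsoid of order $s$, this bound requires $s>1$ and gives the rate $n^{-(2s-2)/(2s-1)}$. (Our comparisons refer to the arXiv version of \cite{bcc}.)
\end{itemize}

We know of no earlier minimax lower bound or adaptive result for this problem. Theorem~\ref{T1} replaces \eqref{old} by $K/n$ plus the squared approximation error, in expectation. This gives the rate $n^{-2s/(2s+1)}$ for every $s>0$. Theorem~\ref{T2} shows that this rate is optimal and identifies the exact constant. Since the constant is attained by a pseudolikelihood estimator, nothing is lost at first order by avoiding the likelihood.

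Several of our tools are classical. The form of the constant is Pinsker's \cite{pinsker}, with the heteroscedastic factor of \cite{ep96}. Blockwise shrinkage comes from \cite{ep84,ct}, and the lower bound uses van Trees' inequality \cite{gl}. Conditional centering as a substitute for mixing is due to \cite{jk,cj}; see also \cite{deb}. Selecting a phase by a small change of potential is standard in statistical mechanics \cite{israel}.

Two further steps deal with long-range dependence. First, conditioning on a sparse set of cells makes the Hessian of the pseudolikelihood almost deterministic. This is in the spirit of the pinning lemma \cite{montanari} and of cross-fitting \cite{schick}. Second, a product of Hilbert--Schmidt operators shows that distant points influence only a few directions of the parameter, at any temperature.

Section~\ref{S2} recalls the model and Section~\ref{S3} defines the estimators. Section~\ref{S4} gives the conditions and the main results, and Section~\ref{S5} lists what remains open. The proofs are in the Supplementary Material at the end.

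\section{Pairwise interaction Gibbs point processes}\label{S2}

We choose the unit of length so that the interaction range is $1$. Fix a hard core $\delta\in[0,1)$ and put $I=[\delta,1]$. A configuration is a locally finite subset of $\R^d$ whose points are at mutual distances at least $\delta$. For a pair $f=(f_0,h)$, where $f_0\in\R$ and $h$ is a function on $I$ extended by zero, let
\[
S_f(u,\bx)=f_0+\sum_{v\in\bx}h(|v-u|),\qquad \|f\|_\infty=\max(|f_0|,\|h\|_\infty).
\]
The conditional intensity with parameter $\bt=(\theta_0,g)$ is
\[
\lambda_{\bt}(u,\bx)=\mathbf 1\{\operatorname{dist}(u,\bx)\ge\delta\}\exp S_{\bt}(u,\bx).
\]
Thus $\phi$ equals $0$ on $[0,\delta)$, $e^g$ on $I$, and $1$ beyond. We call $\bt$ \emph{admissible} if $g$ is bounded and either $\delta>0$ or $g\le0$. These are the two cases treated in \cite{bcc}. Then $\lambda_{\bt}\le\bar\lambda$ for a constant depending only on $d$, $\delta$ and a bound on $\|\bt\|_\infty$.

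Let $U$ be a bounded set, $\Pi_U$ the unit Poisson law on $U$, and $\eta$ a configuration outside $U$. Define a probability density with respect to $\Pi_U$ by
\[
\mathsf d_U(\{x_1,\dots,x_m\}\mid\eta)=\frac{e^{|U|}}{\mathcal Z_U(\eta)}\prod_{j=1}^m\lambda_{\bt}(x_j,\eta\cup\{x_1,\dots,x_{j-1}\}).
\]
It satisfies
\begin{equation}\label{dom}
1\le\mathcal Z_U(\eta)\le e^{\bar\lambda|U|},\qquad \mathsf d_U(\bx\mid\eta)\le e^{|U|}\bar\lambda^{|\bx|}.
\end{equation}
A point process $\bX$ is \emph{Gibbs in $U$} if $\bX\cap U$ has this conditional density given $\bX\setminus U=\eta$. It is then Gibbs in every subset of $U$, also conditionally on the configuration outside that subset. It satisfies the Georgii--Nguyen--Zessin (GNZ) formula
\[
\E\sum_{u\in\bX\cap U}F(u,\bX\setminus u)=\E\int_UF(u,\bX)\lambda_{\bt}(u,\bX)\dd u,\qquad F\ge0.
\]
Conversely, the GNZ formula characterizes the Gibbs property \cite{dereudre}. A \emph{stationary Gibbs process} is a stationary process that is Gibbs in every bounded set. One exists for each admissible $\bt$ \cite{bbd}, but it need not be unique.

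\section{Methodology}\label{S3}

\subsection{Orthogonal series estimation}

Let $w$ be a probability density on $I$ and $(\varphi_k)_{k\ge1}$ an orthonormal basis of $L^2(w)$. Put $H=\R\oplus L^2(w)$, with $\|f\|_q^q=|f_0|^q+\int|h|^qw$ and $\|\cdot\|=\|\cdot\|_2$. We identify $h$ with $(0,h)$, and bilinear forms with operators. Let
\[
V_K=\operatorname{span}(\varphi_1,\dots,\varphi_K),\quad H_K=\R\oplus V_K,\quad \Theta_K=\{\bt\in H_K:\|\bt\|_\infty\le M\}.
\]
Given a window $W$ of volume $n$, let $\hat\bt_K=(\hat\theta_0,\hat g_K)$ maximize over $\Theta_K$ the concave function
\[
\LPL(\bt)=\sum_{u\in\bX\cap W}S_{\bt}(u,\bX\setminus u)-\int_W\lambda_{\bt}(u,\bX)\dd u.
\]
Apart from the bound $M$, this is the estimator of \cite{bcc}. The normalized negative Hessian at the maximizer is the matrix on $H_K$ given by
\[
\hat A(f,f')=\frac1n\int_WS_fS_{f'}\,\lambda_{\hat\bt_K}\dd u.
\]

\subsection{Data-driven smoothing}

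The \emph{cosine basis} associated with $w$ is
\[
\varphi_1=1,\qquad \varphi_k(r)=\sqrt2\cos\Big((k-1)\pi\int_\delta^rw\Big),\quad k\ge2.
\]
For constant $w$ it is the cosine basis of \cite{bcc}, up to normalization. Put $\nu=1/\log n$. Divide $\{1,\dots,K\}$ into the nonempty blocks $B=\{k\le K:(1+\nu)^j\le k<(1+\nu)^{j+1}\}$, $j\ge0$. Let $\sP_B$ be the projection onto $\operatorname{span}(\varphi_k:k\in B)$, and define
\begin{equation}\label{shrink}
\hat v_B=\frac2n\tr(\sP_B\hat A^{-1}),\qquad
\tilde g_K=\sum_B\Big(1-\frac{(1+\nu)^2\hat v_B}{\|\sP_B\hat g_K\|^2}\Big)_+\sP_B\hat g_K.
\end{equation}
If $\hat A$ is singular we set $\tilde g_K=0$. The factor $2$ reflects that the pseudolikelihood counts each pair of points twice. The procedure needs only one fit.

\section{Asymptotic properties}\label{S4}

\subsection{Conditions}

A \emph{cell} is a cube $\Delta_i=i+[0,1)^d$, $i\in\mathbb Z^d$. For a union of cells $U$, let $U^{(j)}$ be the union of the cells whose index is within sup-distance $j$ of a cell of $U$. Let $\partial U$ be the union of the cells of $U$ that touch its complement.
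\begin{enumerate}[($\mathcal C$.1)]
\item $W=W_n$ is a union of $n$ cells with $|\partial W|=O(n^{1-1/d})$, and $\bX$ is observed in $W^{(2)}$.
\item $\bt^\star=(\theta_0^\star,g)$ is admissible, $\|\bt^\star\|_\infty\le M$, and $\bX$ is Gibbs in $W^{(2)}$ with parameter $\bt^\star$.
\item $w$ is continuous, $w(r)/r^{d-1}$ is bounded above and away from zero, and each $\varphi_k$ is bounded.
\end{enumerate}
Condition ($\mathcal C$.1) is the usual border correction. It holds for the cells contained in dilates of a convex body. Condition ($\mathcal C$.2) allows every infinite-volume Gibbs process and every boundary condition. Condition ($\mathcal C$.3) covers the cosine and Haar bases of \cite{bcc} when $\delta>0$ or $d=1$, and the Fourier--Bessel basis when $\delta=0$.

The comparison of $w$ with $r^{d-1}$ is only one-sided in \cite{bcc}. The two-sided version reflects that there are only $O(nr^d)$ pairs at distance less than $r$. It does not restrict $\hat\bt_K$, which depends only on the space $V_K$; it only fixes the norm in which the error is measured.

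We put $\zeta_K^2=1+\sup_r\sum_{k\le K}\varphi_k(r)^2$, so that $\|f\|_\infty\le\zeta_K\|f\|$ on $H_K$. By the GNZ formula, the second-order intensity is $\rho_2(u,v)=\phi(|u-v|)\E[\lambda_{\bt^\star}(u,\bX)\lambda_{\bt^\star}(v,\bX)]$. Define
\begin{equation}\label{aU}
a_U(r)=\frac{r^{d-1}}{w(r)|U|}\int_U\int_{\mathbb S^{d-1}}\rho_2(u,u+rz)\dd z\dd u,\qquad D(a)=2\int_I\frac{w}{a}.
\end{equation}
For a stationary Gibbs law $P$, the function $a_U$ does not depend on $U$ and is written $a_P$.

\subsection{Main results}

\begin{theorem}\label{T1}
Assume ($\mathcal C$.1)--($\mathcal C$.3), and let $g_K\in V_K$ be deterministic.
\begin{enumerate}[(i)]
\item If $\|g_K\|_\infty\le M$, then for all $n$ and $K$,
\[
\E\|\hat\bt_K-\bt^\star\|^2\le C\Big(\frac Kn+\|g_K-g\|^2\Big),
\]
where $C$ depends only on $d,\delta,M,w$ and the constant in ($\mathcal C$.1).
\item Fix $\bt^\star$ with $\|\bt^\star\|_\infty<M-1$, and a continuity point $r\in(\delta,1)$ of $g$. Let $K=K_n$ and $\ell=\sum_{k\le K}\varphi_k(r)\varphi_k$. Assume that the probability densities $\ell^2w/\|\ell\|^2$ converge weakly to the point mass at $r$, and that
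\[
\frac{\zeta_K^2K}{n}\to0,\quad n\|g_K-g\|^2\to0,\quad\|g_K-g\|_\infty\to0,\quad\frac{\sqrt n\,(g_K(r)-g(r))}{\|\ell\|}\to0.
\]
Then $\hat\bt_K$ is the unconstrained maximizer with probability tending to one, and
\[
\frac{\hat g_K(r)-g(r)}{\hat s_n(r)}\xrightarrow{d}\mathcal N(0,1),\qquad \hat s_n(r)^2=\frac2n\langle\ell,\hat A^{-1}\ell\rangle.
\]
If $\bX$ has a fixed ergodic stationary Gibbs law $P$, then $n\hat s_n(r)^2/\|\ell\|^2\to2/a_P(r)$ in probability.
\end{enumerate}
\end{theorem}

Let us compare with \cite{bcc}. Under their summability assumption, the partial sums $g_K$ converge uniformly to $g$ and $\|g_K-g\|\le K^{-m}a_K$. For $M>\|\bt^\star\|_\infty$, part (i) therefore replaces \eqref{old} by $K/n+K^{-2m}a_K^2$. If also $Ka_K^2\to0$ and $\zeta_K^2K/n\to0$, then (i) gives uniform consistency, so the constraint is inactive with probability tending to one.

Summability is not needed, however. For the cosine basis, the de la Vall\'ee Poussin mean $g_K\in V_K$ of $g=\sum\theta_k\varphi_k$ satisfies \cite{dl}
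\begin{equation}\label{vp}
\|g_K\|_\infty\le3\|g\|_\infty,\qquad\|g_K-g\|^2\le\sum_{k>K/2}\theta_k^2.
\end{equation}
If $\sum k^{2s}\theta_k^2<\infty$ and $M\ge3\|\bt^\star\|_\infty$, the choice $K\asymp n^{1/(2s+1)}$ gives the rate $n^{-2s/(2s+1)}$.

In (ii), the condition on $\ell$ holds for the cosine and Haar bases as soon as $K\to\infty$. For the cosine basis and $s>1$, all the conditions hold when $n^{1/(2s)}\le K=o(\sqrt n)$. The positivity condition ($\mathcal C$.4) of \cite{bcc} is not needed.

Some undersmoothing is needed in (ii). The hypotheses of \cite[Theorem 1(ii)]{bcc} let $K$ grow arbitrarily slowly, so they do not make the bias small relative to the standard deviation $s_n(r)$. The proof there uses $s_n(r)^{-1}=O(n^{-1/2})$, whereas $s_n(r)$ has order $\sqrt{K/n}$ for the cosine basis.

We now turn to optimality, for the cosine basis. Fix $s,Q>0$ and a bounded centre $\bt^\circ=(\theta_0^\circ,g^\circ)$ with $\sum_{k\ge1}k^{2s}(\theta_k^\circ)^2<\infty$. Assume $\delta>0$ or $\sup g^\circ<0$, so that all parameters near $\bt^\circ$ are admissible. Let $\mathcal P_n(\epsilon)$ be the set of pairs $(\bt,P)$ such that $\bt=(\theta_0,g)$ is admissible, $P$ is Gibbs in $W_n^{(2)}$ with parameter $\bt$, and
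\[
\|\bt-\bt^\circ\|_\infty\le\epsilon,\qquad\sum_{k\ge1}k^{2s}(\theta_k-\theta_k^\circ)^2\le Q.
\]
Let $D^\circ$ be the supremum of $D(a_P)$ over the stationary Gibbs laws $P$ with parameter $\bt^\circ$. It is finite by Lemma~\ref{L1}. Put
\[
\mathcal R=\big((2s+1)Q\big)^{\frac1{2s+1}}\Big(\frac{sD^\circ}{s+1}\Big)^{\frac{2s}{2s+1}}.
\]

\begin{theorem}\label{T2}
Assume ($\mathcal C$.1) and ($\mathcal C$.3), and use the cosine basis.
\begin{enumerate}[(i)]
\item Let $M\ge3\|\bt^\circ\|_\infty+2$ and $K=\lfloor n^\gamma\rfloor$, where $\frac12\le\gamma<1$ and $2\gamma-1<\frac1{2s+1}<\gamma$. Then the estimator \eqref{shrink} satisfies
\[
\lim_{\epsilon\to0}\limsup_{n\to\infty}\ n^{\frac{2s}{2s+1}}\sup_{\mathcal P_n(\epsilon)}\E_P\|\tilde g_K-g\|^2\le\mathcal R.
\]
\item For every $\epsilon>0$, with the infimum taken over all estimators,
\[
\liminf_{n\to\infty}\ n^{\frac{2s}{2s+1}}\inf_{\check g}\sup_{\mathcal P_n(\epsilon)}\E_P\|\check g-g\|^2\ge\mathcal R.
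\]
\item If $d=1$, or if the volume of the unit ball times $\sup\lambda_{\bt^\circ}$ is less than $1$, then (ii) also holds when $P$ is restricted to stationary Gibbs laws.
\end{enumerate}
\end{theorem}

Every $s>0$ admits a suitable $\gamma$, so $\mathcal R$ is the exact local minimax constant at every regularity. The choice $K=\lfloor\sqrt n\rfloor$ works for all $s>1/2$ and all $Q$ at once. This is exactly the range in which the ellipsoid consists of bounded functions. The estimator then needs no information beyond $\delta$, the range and the bound $M$. When several phases coexist, the constant is that of the least informative one.

\section{Conclusion}\label{S5}

The series estimator of \cite{bcc} is rate optimal, and after blockwise shrinkage it is asymptotically minimax, with or without a phase transition. Three questions are left open.
\begin{itemize}
\item The lower bound uses finite-volume laws. For the submodel of stationary laws we prove it only in the cases of Theorem~\ref{T2}(iii). Elsewhere, the phase seen in the window might itself carry information about $g$.
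\item For $s\le1/2$ the constant is attained, but the range of valid $\gamma$ depends on $s$.
\item We do not analyse the composite AIC of \cite{bcc}, or interactions of infinite range.
\end{itemize}

\newpage
\begin{center}\large\textsc{Supplementary material}\end{center}
\appendix

\section{Auxiliary lemmas}

Constants $c,C>0$ may change from line to line. They depend only on the quantities listed in Theorem~\ref{T1}(i) and on the order of the moments taken. We write $\lambda=\lambda_{\bt^\star}$, $\cB(u,r)$ for a ball, and $i\sim j$ if $|i-j|_\infty\le2$.

Let $N_i$ be the number of points in $\Delta_i^{(1)}$. By Minkowski's inequality and ($\mathcal C$.3),
\begin{equation}\label{loc}
\int_{\Delta_i}|S_f(u,\bX)|^q\dd u\le C(1+N_i)^q\|f\|_q^q.
\end{equation}
The symbol $\Xi$ stands for any variable of the form $Cn^{-1}\sum_{\Delta_i\subset W}e^{CN_i}$. By \eqref{dom}, all its moments are bounded.

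We also use the following consequence of \eqref{dom} and the Mecke formula. In a region of bounded size where $\bX$ is Gibbs, the expected sum of a nonnegative function over tuples of distinct points is at most $C$ times its Lebesgue integral. This remains true with an extra factor exponential in the number of points.

For a union of cells $U$, define
\[
e_U(f)=\sum_{u\in\bX\cap U}S_f(u,\bX\setminus u)-\int_US_f\lambda\dd u,\qquad A_U(f,f')=\int_US_fS_{f'}\lambda\dd u.
\]
Put $e_i=e_{\Delta_i}$, $e=e_W$ and $A=A_W/n$. The variable $e_i$ depends only on $\bX\cap\Delta_i^{(1)}$, and $\E[e_i\mid\bX\setminus\Delta_i]=0$ by the GNZ formula. When $e_i$ or $e_U$ is used as a vector, it is restricted to $H_K$. Let $\Sigma_U=\sum_{i\sim j}e_ie_j^\top$, summed over cells of $U$.

\begin{lemma}\label{L1}
Let $\bX$ be Gibbs in $U^{(2)}$. Put $\bar A=\E A_U/|U|$ and $\bar\Sigma(f,f')=\E[e_U(f)e_U(f')]/|U|$.
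\begin{enumerate}[(i)]
\item $c\le a_U\le C$ and $c\le\bar A\le C$. If $g$ is continuous at $r\in(\delta,1)$, then $a_U$ is continuous at $r$, uniformly over $U$ and the law of $\bX$.
\item With $\mathsf a(f_0,h)=(f_0,a_Uh)$, we have $\bar A=\mathsf a+\mathsf R$ and $\bar\Sigma=2\bar A+\mathsf R'+\mathsf E$. Here $\|\mathsf E\|\le C|\partial U|/|U|$ and
\[
|\mathsf R(f,f')|+|\mathsf R'(f,f')|\le C\|f\|_1\|f'\|_1.
\]
In particular $\mathsf R$ and $\mathsf R'$ have bounded kernels, hence bounded Hilbert--Schmidt norms.
\item For $q\ge2$, $\E[|e_i(f)|^q\mid\bX\setminus\Delta_i^{(1)}]\le C\|f\|_q^q$ and
\[
\E|e_U(f)|^q\le C\big(|U|^{q/2}\|f\|^q+|U|\|f\|_q^q\big).
\]
Moreover $\E\|e_i\|^4\le C\zeta_K^2K$.
\item On $H_K$, $\E\Sigma_U=|U|\bar\Sigma$. If $T$ is a deterministic matrix with $\|T\|\le C$ and rank at most $m$, then
\[
\E\big(\|Te_U\|^2-\tr(T\Sigma_UT^\top)\big)^2\le Cm|U|^2.
\]
\end{enumerate}
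\end{lemma}

\begin{proof}
(i) Let $u\in U$. By \eqref{dom}, the ball $\cB(u,2)$ is empty with probability at least $c$. In that case $\lambda(u,\bX)\lambda(v,\bX)=e^{2\theta_0^\star}$ for $|v-u|\le1$. This and $\lambda\le\bar\lambda$ give the bounds on $a_U$. Likewise, the ball contains exactly one point, located in $\mathrm dv\subset\cB(u,1)$, with probability at least $c\,\mathrm dv$. Hence
\[
\E[S_f(u,\bX)^2\lambda(u,\bX)]\ge c\Big(f_0^2+\int(f_0+h)^2w\Big)\ge c\|f\|^2.
\]
The upper bound on $\bar A$ follows from \eqref{loc}. Finally, telescoping the product gives, for $v,v'\in\cB(u,1)$,
\[
\E|\lambda(v,\bX)-\lambda(v',\bX)|\le C\int\big|\phi(|x-v|)-\phi(|x-v'|)\big|\dd x.
\]
This tends to $0$ with $|v-v'|$, which gives the continuity.

(ii) Expand $S_fS_{f'}$. By the GNZ formula, the terms $h(|u-v|)h'(|u-v|)$ contribute $\int hh'a_Uw$ to $\bar A$. The other terms involve a constant or two distinct points, and contribute at most $C\|f\|_1\|f'\|_1$. Two applications of the GNZ formula give the variance identity \cite[Lemma 3.1]{cr}
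\begin{align*}
\E e_U(f)^2={}&|U|\bar A(f,f)+\iint_{U^2}h(|u-v|)^2\rho_2(u,v)\dd u\dd v\\
&+\E\iint_{U^2}(S_f\lambda)(u,\bX)\,(S_f\lambda)(v,\bX)\,\big(1-\phi(|u-v|)\big)\dd u\dd v.
\end{align*}
The second term equals $|U|\int h^2a_Uw+O(|\partial U|\|h\|^2)$. In the third term both $u$ and $v$ are integrated, and $|u-v|\le1$, so it is $O(|U|\|f\|_1^2)$.

(iii) By H\"older's inequality, the $q$th power of the sum in $e_i(f)$ is at most $C(1+N_i)^{2q}$ times $|f_0|^q+\sum|h(|u-v|)|^q$, where $u\ne v$ run over $\bX\cap\Delta_i^{(1)}$. With \eqref{loc} for the integral, this gives the first bound. The same argument, with $(\sum_{k\le K}\varphi_k^2)^{1/2}$ in place of $|h|$, bounds $\E\|e_i\|^4$, because $\int(\sum_{k\le K}\varphi_k^2)^2w\le\zeta_K^2K$.

Split the cells into their $3^d$ classes modulo $3$. Within a class the $e_i(f)$ are martingale differences, with conditional variances at most $C\|f\|^2$. The Burkholder--Rosenthal inequality gives the bound on $e_U(f)$.

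(iv) Conditional centering gives $\E e_ie_j^\top=0$ for $i\not\sim j$, which proves the first claim. The variable in the second claim is $\sum_{i\not\sim j}Y_{ij}$, with $Y_{ij}=\langle Te_i,Te_j\rangle$. By conditional centering, $\E Y_{ij}Y_{kl}=0$ unless each of $k,l$ is a neighbour of $i$ or $j$. This leaves $O(|U|^2)$ terms. By (iii), conditioning on $\bX\setminus\Delta_i^{(1)}$ gives $\E Y_{ij}^2\le C\E\|T^\top Te_j\|^2\le Cm$.
\end{proof}

\begin{lemma}\label{L2}
There is an event $\Omega$, with $\mathrm P(\Omega^c)\le Ce^{-cn}$, on which the following holds for all $K$: $\hat A\ge c$, and
\[
\|\hat\bt_K-\bt\|\le Cn^{-1}\|\nabla\LPL(\bt)\|\qquad\text{for all }\bt\in\Theta_K,
\]
where the gradient is taken in $H_K$.
\end{lemma}

\begin{proof}
We may assume $n$ is large. Then $W$ contains at least $cn$ disjoint balls $\cB(z,4)$. Call such a ball \emph{good} if it contains exactly one point $v$, and $v\in\cB(z,1)$. Given the outside, each ball is good with probability at least $c$, by \eqref{dom}. Comparison with a binomial variable shows that the event $\Omega$ that at least $cn$ balls are good has the required probability.

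Near the point $v$ of a good ball, $S_f(u,\bX)=f_0+h(|u-v|)$ for $|u-v|\in I$, and $S_f(u,\bX)=f_0$ for $1<|u-v|<2$. In both regions $\lambda_{\bt}\ge e^{-2M}$ whenever $\|\bt\|_\infty\le M$. So on $\Omega$,
\[
\int_WS_f^2\lambda_{\bt}\dd u\ge cn\|f\|^2\qquad\text{for all }f\in H,\ \|\bt\|_\infty\le M.
\]
Thus $\hat A\ge c$ and $\LPL$ is strongly concave on the convex set $\Theta_K$. Since $\langle\nabla\LPL(\hat\bt_K),\hat\bt_K-\bt\rangle\ge0$, we get $cn\|\hat\bt_K-\bt\|^2\le\langle\nabla\LPL(\bt),\hat\bt_K-\bt\rangle$.
\end{proof}

The Hessian $A$ need not concentrate around its mean. The next lemma restores concentration by conditioning. It is a device of proof only. Let $(\log n)^{-3}\le p\le1/2$, and let $\kappa$ stand for any quantity of the form $Cp^{-C}$.

\begin{lemma}\label{L3}
For large $n$ there is a deterministic partition $W=U_1\cup U_2$ into unions of cells, with volumes $n_1,n_2$ and $pn/2\le n_2\le2pn$, having the following property. For $\alpha=1,2$, let $\cF_\alpha=\sigma(\bX\setminus U_\alpha^{(2)})$. Let $\bar A_\alpha,\bar\Sigma_\alpha,a_\alpha$ be the quantities of Lemma~\ref{L1} for $U_\alpha$ under the conditional law given $\cF_\alpha$. Then, as matrices on $H_K$,
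\[
\E\|A-\bar A_\alpha\|_{\HS}^4\le\kappa\frac{K^2}{n^2},\qquad
\E\Big\|\frac{\Sigma_{U_\alpha}}{n_\alpha}-\bar\Sigma_\alpha\Big\|_{\HS}^2\le\kappa\frac{\zeta_K^2K}{n}.
\]
\end{lemma}

\begin{proof}
Independently of $\bX$, give the sites $i\in\mathbb Z^d$ independent labels $\omega_i\in\{1,2\}$, with probabilities $p_1=1-p$ and $p_2=p$. Let $U_\alpha$ consist of the cells of $W$ with label $\alpha$.

Consider matrices $F_i$, indexed by the cells of $W$, that depend only on $\bX\cap\Delta_i^{(3)}$ and on $(\omega_j)_{j\sim i}$. Suppose that $\E\|F_i\|_{\HS}^q\le m^q$ for every fixed $\omega$. Let $\bar F_i$ be the average of $F_i$ over $\omega$. Let $\chi_i$ be the indicator that $\omega_j\ne\alpha$ for all $|j-i|_\infty\le5$, so that $\E\chi_i\ge p^{11^d}$. Put
\[
F=\frac1n\sum_iF_i,\qquad\bar F=\frac1n\sum_i\bar F_i,\qquad F'=\frac1n\sum_i\frac{\chi_i}{\E\chi_i}\bar F_i.
\]
For fixed $\omega$, the matrix $F'$ is $\cF_\alpha$-measurable. For fixed $\bX$, both $F-\bar F$ and $F'-\bar F$ are averages of centred terms, which split into $11^d$ classes of independent terms. The Marcinkiewicz--Zygmund inequality bounds the joint $L^q$ norms of these two differences by $\kappa m/\sqrt n$.

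Apply this, for both values of $\alpha$, to two families:
\begin{align*}
F_i&=p_\alpha^{-1}\mathbf 1\{\omega_i=\alpha\}A_{\Delta_i},&q&=4,\quad m=\kappa\sqrt K;\\
F_i&=\textstyle\sum_{j\sim i,\ \Delta_j\subset W}\mathbf 1\{\omega_i=\omega_j=\alpha\}e_ie_j^\top,&q&=2,\quad m=C\zeta_K\sqrt K.
\end{align*}
The values of $m$ come from \eqref{loc} and Lemma~\ref{L1}(iii). By Markov's inequality, one fixed $\omega$ satisfies all these bounds, with larger constants, and also $|n_\alpha-p_\alpha n|\le C\sqrt n$.

For this $\omega$, both $F-\bar F$ and $F-\E[F\mid\cF_\alpha]$ have $L^q$ norm at most $\kappa m/\sqrt n$, the latter because $F'$ is $\cF_\alpha$-measurable. For the first family, $\bar F=A$ and $\E[F\mid\cF_\alpha]=n_\alpha\bar A_\alpha/(p_\alpha n)$. For the second, $F=\Sigma_{U_\alpha}/n$. The two claims follow.
\end{proof}

\begin{lemma}\label{L4}
Let $\bt^n$ be admissible with $\|\bt^n-\bt^\circ\|_\infty\to0$. Let $\bX_n$ be Gibbs in $U_n^{(2)}$ with parameter $\bt^n$, where $|\partial U_n|/|U_n|\to0$. Then $\limsup D(a_{U_n})\le D^\circ$.
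\end{lemma}

\begin{proof}
Choose $L_n\to\infty$ so slowly that $U_n^-=\{u:\cB(u,L_n)\subset U_n\}$ has volume $(1-o(1))|U_n|$. Let $P_n$ be the law of $\bX_n-u$, with $u$ uniform in $U_n^-$. By \eqref{dom}, on each fixed ball the densities of the $P_n$ are eventually bounded in $L^2(\Pi)$. Along a subsequence of any given subsequence they converge weakly on every ball, and the limits define a law $P$.

The law $P$ is stationary, because $U_n^-$ is asymptotically invariant under fixed shifts. It satisfies the GNZ formula for $\bt^\circ$, because $\lambda_{\bt^n}(u,\cdot)\to\lambda_{\bt^\circ}(u,\cdot)$ in $L^2(\Pi)$. Since $\lambda_{\bt^\circ}(0,\cdot)\lambda_{\bt^\circ}(rz,\cdot)$ is bounded and local, $a_{U_n}\to a_P$ pointwise. Lemma~\ref{L1}(i) and dominated convergence give $D(a_{U_n})\to D(a_P)\le D^\circ$.
\end{proof}

\section{Linearization of the estimating equation}

With the partition of Lemma~\ref{L3}, and with inverses taken on $H_K$, define
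\[
Z_\alpha=n^{-1}\bar A_\alpha^{-1}e_{U_\alpha},\qquad Z=Z_1+Z_2.
\]

\begin{proposition}\label{P1}
Assume $\zeta_K^2\le n$. For $f\in H_K$ and $q\ge2$,
\begin{equation}\label{mom}
\E|\langle f,Z_\alpha\rangle|^q\le Cn^{-q/2}\|f\|^q,\qquad\E\langle f,Z_2\rangle^2\le Cp\|f\|^2/n.
\end{equation}
If $\bt_K\in H_K$, $\|\bt_K\|_\infty\le M-1$ and $b=\|\bt_K-\bt^\star\|$, then
\[
\E\big[\|\hat\bt_K-\bt_K-Z\|^2;\ \Omega,\ \|Z\|_\infty\le1\big]\le\kappa\frac{\zeta_K^2K}{n^2}+Cb^2.
\]
\end{proposition}

\begin{proof}
Given $\cF_\alpha$, the vector $f'=\bar A_\alpha^{-1}f$ is fixed. It satisfies $\|f'\|\le C\|f\|$ and $\|f'\|_q^q\le\zeta_K^{q-2}\|f'\|^q$. So Lemma~\ref{L1}(iii) gives \eqref{mom}. Apply \eqref{mom} to the coordinates and to the point evaluations of $Z_\alpha$. Minkowski's inequality then gives
\[
\E\|Z_\alpha\|^4\le CK^2/n^2,\qquad\big(\E\|Z\|_4^8\big)^{1/2}\le C\zeta_K^2K/n^2.
\]

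If $\|Z\|_\infty\le1$, then $\bt_K+Z\in\Theta_K$. On the cell $\Delta_i$ we have
\[
|\lambda_{\bt_K+Z}-\lambda-\lambda S_Z|\le Ce^{CN_i}\big(|S_{\bt_K-\bt^\star}|+S_Z^2\big).
\]
Also $\nabla\LPL(\bt)(f)=e(f)-\int_WS_f(\lambda_{\bt}-\lambda)\dd u$ and $AZ-e/n=\sum_\alpha(A-\bar A_\alpha)Z_\alpha$. The Cauchy--Schwarz inequality and \eqref{loc} therefore give
\[
n^{-1}\|\nabla\LPL(\bt_K+Z)\|\le\sum_\alpha\|A-\bar A_\alpha\|_{\HS}\|Z_\alpha\|+\Xi\big(b+\|Z\|_4^2\big).
\]
Conclude with Lemmas~\ref{L2} and~\ref{L3}, using $K\le\zeta_K^2$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

Put $\bt_K=(\theta_0^\star,g_K)$ and $b=\|g_K-g\|$.

\medskip\noindent(i) On $\Delta_i$ we have $|\lambda_{\bt_K}-\lambda|\le Ce^{CN_i}|S_{\bt_K-\bt^\star}|$. By \eqref{loc} and Lemma~\ref{L2},
\begin{equation}\label{path}
\|\hat\bt_K-\bt^\star\|\le C\|e\|/n+\Xi b\qquad\text{on }\Omega.
\end{equation}
Lemma~\ref{L1}(iii) gives $\E\|e\|^2\le CnK$. Outside $\Omega$ the error is at most $C$, and $\mathrm P(\Omega^c)\le C/n$. This proves (i).

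\medskip\noindent(ii) Let $p\to0$ so slowly that $\kappa\zeta_K^2K/n\to0$. Then $\|Z\|_\infty\le\zeta_K\|Z\|=o_{\mathrm P}(1)$, and Proposition~\ref{P1} gives
\[
\|\hat\bt_K-\bt_K-Z\|=o_{\mathrm P}(n^{-1/2}).
\]
Hence $\|\hat\bt_K-\bt^\star\|_\infty=o_{\mathrm P}(1)$. So the constraint is inactive with probability tending to one, and $\|\hat A-A\|\le\Xi\|\hat\bt_K-\bt^\star\|_\infty=o_{\mathrm P}(1)$. By Lemma~\ref{L3}, $\|\hat A-\bar A_1\|=o_{\mathrm P}(1)$.

Let $l=\ell/\|\ell\|$ and $\Phi=\bar A_1^{-1}l$. By \eqref{mom} and the assumption on $g_K(r)$,
\[
\sqrt n\,\frac{\hat g_K(r)-g(r)}{\|\ell\|}=\frac{e_{U_1}(\Phi)}{\sqrt n}+o_{\mathrm P}(1).
\]
Since $l^2w$ concentrates at $r$, we have $\|l\|_1\to0$. Lemma~\ref{L1}(i) also gives $\|(a_1-a_1(r))l\|\to0$. By Lemma~\ref{L1}(ii), $\|\Phi-l/a_1(r)\|\to0$, so $\|\Phi\|_1\to0$ and
\[
\sigma^2:=\bar\Sigma_1(\Phi,\Phi)=2\langle l,\Phi\rangle+o(1)=2/a_1(r)+o(1).
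\]
These limits are uniform in the conditioning. In particular $\sigma^2\ge c$ for large $n$, and $n\hat s_n(r)^2/\|\ell\|^2=\sigma^2+o_{\mathrm P}(1)$.

For the cells of $U_1$, put $Y_i=e_i(\Phi)/(\sigma\sqrt{n_1})$, $Y^i=\sum_{j\sim i}Y_j$ and $Y=\sum_iY_i$. Let $\chi$ be bounded with two bounded derivatives. Conditional centering gives $\E[Y_i\chi(Y-Y^i)]=0$. By Taylor's formula,
\[
|\E[Y\chi(Y)-\chi'(Y)]|\le\|\chi'\|_\infty\E\Big|\sum_iY_iY^i-1\Big|+\|\chi''\|_\infty\sum_i\E|Y_i|(Y^i)^2.
\]
The first expectation is at most $C\E\|\Sigma_{U_1}/n_1-\bar\Sigma_1\|_{\HS}$, which tends to $0$ by Lemma~\ref{L3}. The last sum is at most $C\zeta_K/\sqrt n$ by Lemma~\ref{L1}(iii). Stein's lemma gives $Y\xrightarrow{d}\mathcal N(0,1)$, and the central limit theorem follows.

Finally, $a_1(r)$ is the conditional expectation of the average over $U_1$ of a bounded field. In the ergodic case this field is stationary with mean $a_P(r)$. Since $n_1/n\to1$, the mean ergodic theorem gives $a_1(r)\to a_P(r)$ in $L^1$. \qed

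\section{Proof of Theorem~\ref{T2}(i)}

From now on constants may also depend on $s,Q,\gamma$ and $\bt^\circ$. We use two facts about the cosine basis. The first is Nikolskii's inequality $\|h\|_\infty\le CK^{1/q}\|h\|_q$ on $V_K$, see \cite{dl}. The second follows from Bessel's inequality and the identity $\varphi_k^2=1+\varphi_{2k-1}/\sqrt2$ for $k\ge2$:
\begin{equation}\label{equi}
\sum_{k\in B}\int\psi\varphi_k^2w=|B|\int\psi w+O\big(\sqrt{|B|}\,\|\psi\|\big).
\end{equation}

It suffices to consider an arbitrary sequence $(\bt^\star,P)\in\mathcal P_n(\epsilon_n)$ with $\epsilon_n\to0$. Take $p=\nu^3$. Then $\kappa$ and the number $J$ of blocks are bounded by powers of $\log n$. Put
\[
\rho=K^2/n^2+K^{-2s},\qquad K_0=\Big(\frac{(s+1)(2s+1)Qn}{sD^\circ}\Big)^{\frac1{2s+1}}.
\]
The conditions on $\gamma$ give $1/n\le C\rho$, $K_0=o(K)$ and $\kappa\rho=o(K_0/n)$. Call a random variable \emph{negligible} if its second moment is at most $\kappa\rho$.

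\medskip\noindent\underline{Step 1: the coefficients.}
Choose $g_K$ as in \eqref{vp}. Then $\|\bt_K\|_\infty\le M-1$ for large $n$, and $b^2\le CK^{-2s}$. Here $\zeta_K^2\le2K$. Nikolskii's inequality and \eqref{mom} give $\E\|Z\|_\infty^q\le CK(K/n)^{q/2}$ for all $q\ge2$. So $\mathrm P(\|Z\|_\infty>1)$ decays faster than any power of $n$. By Proposition~\ref{P1}, $\|\hat\bt_K-\bt^\star-Z\|$ is negligible.

\medskip\noindent\underline{Step 2: the noise level.}
Let $\bar v_B=2n^{-1}\tr(\sP_B\bar A_1^{-1})$, which has order $|B|/n$. Since the $\varphi_k$ are uniformly bounded, \eqref{loc} gives $\|(\hat A-A)f\|\le\Xi\|\hat\bt_K-\bt^\star\|$ for each basis vector $f$ of $H_K$. Hence, on $\Omega$,
\[
\big(\sqrt{\hat v_B}-\sqrt{\bar v_B}\big)^2\le\frac Cn\|\hat A-\bar A_1\|_{\HS}^2\le\frac Cn\Big(K\Xi^2\|\hat\bt_K-\bt^\star\|^2+\|A-\bar A_1\|_{\HS}^2\Big).
\]
By \eqref{path} and Lemma~\ref{L3}, $(\sqrt{\hat v_B}-\sqrt{\bar v_B})\mathbf 1_\Omega$ is negligible.

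Next apply Lemma~\ref{L1}(iv) conditionally on $\cF_\alpha$, with $T=\sP_B\bar A_\alpha^{-1}$, and then Lemma~\ref{L3}. This gives
\[
\|\sP_BZ_\alpha\|^2=\frac{n_\alpha}{n^2}\tr(T\bar\Sigma_\alpha T^\top)+\sqrt{\bar v_B}\times(\text{negligible}).
\]
For $\alpha=2$ the main term is $O(p\bar v_B)$. For $\alpha=1$ it is $(1+O(p))\bar v_B+O(\sqrt{|B|}/n)$, by Lemma~\ref{L1}(ii) and $|\partial U_1|\le Cpn$. Writing $Z_B=\sP_BZ$, we obtain
\begin{equation}\label{noise}
\big|\|Z_B\|-\sqrt{\bar v_B}\big|\le C\sqrt{p\bar v_B}+\text{negligible}.
\end{equation}

The inverse of a compression of a positive operator is at most the compression of its inverse. On $H$, Lemma~\ref{L1}(i)--(ii) shows that $\bar A_1^{-1}-\mathsf a^{-1}$ has bounded Hilbert--Schmidt norm. With \eqref{equi} and Lemma~\ref{L4}, we get, uniformly in the conditioning,
\begin{equation}\label{vbar}
n\bar v_B\le|B|D(a_1)+C\sqrt{|B|}\le|B|(D^\circ+o(1))+C\sqrt{|B|}.
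\end{equation}

\medskip\noindent\underline{Step 3: shrinkage in one block.}
The map $\mathsf J(y,t)=(1-t^2/\|y\|^2)_+y$ is $2$-Lipschitz in $y$ and in $t\ge0$. Put
\[
g_B=\sP_Bg,\qquad Y_B=g_B+Z_B,\qquad t_B=\max\big(\|Z_B\|,(1+\nu)\sqrt{\bar v_B}\big).
\]
Since $\sqrt p=o(\nu)$, \eqref{noise} shows that $t_B-(1+\nu)\sqrt{\bar v_B}$ is negligible. By Steps 1 and 2, $\|\sP_B\tilde g_K-\mathsf J(Y_B,t_B)\|\mathbf 1_\Omega$ is negligible. Outside $\Omega$ the loss is bounded. So it remains to bound $\sum_B\E\mathcal L_B$, where $\mathcal L_B=\|\mathsf J(Y_B,t_B)-g_B\|^2$. The frequencies above $K$ add only $O(K^{-2s})$.

Since $\|\mathsf J(y,t)-y\|\le t$, we always have $\mathcal L_B\le4t_B^2$. For a finer bound, write
\[
\|\tau Y_B-g_B\|^2=\big\{(1-\tau)^2\|Y_B\|^2-2(1-\tau)t_B^2\big\}+2(1-\tau)\big(t_B^2-\langle Y_B,Z_B\rangle\big)+\|Z_B\|^2.
\]
The shrinkage factor in $\mathsf J$ minimizes the braces over $\tau\in[0,1]$. Since $t_B\ge\|Z_B\|$, for every $\tau\in[0,1]$ we obtain
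\begin{equation}\label{block}
\mathcal L_B\le(1-\tau)^2\|g_B\|^2+\tau^2t_B^2+2\tau\big(t_B^2-\|Z_B\|^2\big)+3|\langle g_B,Z_B\rangle|.
\end{equation}
By \eqref{noise} and \eqref{mom},
\[
\E t_B^2\le(1+C\nu)\E\bar v_B+\kappa\rho,\quad\E(t_B^2-\|Z_B\|^2)\le C\nu\frac{|B|}n+\kappa\rho,\quad\E|\langle g_B,Z_B\rangle|\le\frac{C\|g_B\|}{\sqrt n}.
\]

\medskip\noindent\underline{Step 4: summation.}
Fix $\xi\in(0,1)$. The blocks with $\min B<\xi K_0$ contribute at most $C\xi K_0/n+\kappa\rho$, by the bound $\mathcal L_B\le4t_B^2$.

For the other blocks use \eqref{block} with $\tau=(1-(\min B/K_0)^s)_+$. Then $(1-\tau)^2\le(k/K_0)^{2s}$ for $k\in B$. Also $\sum_{k\ge\xi K_0}k^{2s}\theta_k^2\le Q+o(1)$, because the tail of the series for $g^\circ$ tends to $0$. So the last terms of \eqref{block} sum to $O(\sqrt{JK_0}/n)$ in expectation. With \eqref{vbar}, these blocks contribute at most
\[
(1+o(1))\Big(QK_0^{-2s}+\frac{D^\circ K_0}{n}\int_0^1(1-x^s)^2\dd x\Big)=(1+o(1))\frac{sD^\circ K_0}{(s+1)n}.
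\]
The right side equals $(1+o(1))\mathcal R\,n^{-2s/(2s+1)}$. Letting $\xi\to0$ completes the proof. \qed

\section{Proof of Theorem~\ref{T2}(ii) and (iii)}

We may take $\epsilon$ so small that all parameters within $\epsilon$ of $\bt^\circ$ are admissible. Fix a stationary Gibbs law $P_*$ for $\bt^\circ$, and write $a=a_{P_*}$ and $D=D(a)$. Fix $Q'<Q$, and now put
\[
K_0=\Big(\frac{(s+1)(2s+1)Q'n}{sD}\Big)^{\frac1{2s+1}},\qquad\text{so that }K_0/n\asymp K_0^{-2s}.
\]
Choose $0<x_0<\dots<x_J<1$, with $x_0$, $1-x_J$ and the mesh small enough that
\begin{equation}\label{budget}
Q'':=Q'\frac{(s+1)(2s+1)}{s}\sum_{j=1}^J(x_j^s-x_j^{2s})(x_j-x_{j-1})<Q.
\end{equation}
This is possible because $\int_0^1(x^s-x^{2s})\dd x=s/((s+1)(2s+1))$.

Fix $\xi>0$ and a cosine polynomial $\psi=\sum\psi_k\varphi_k$ with $\|\psi-a^{-2}\|_1\le\xi$. Fix $t>0$ with $t\|\psi\|_\infty<\epsilon/2$ and $t^2\sum k^{2s}\psi_k^2<Q-Q''$. Put $\bt^1=\bt^\circ-t\psi=(\theta_0^\circ,g^1)$. Constants may depend on these choices, except the constant in the terms $C\xi$.

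Let $\Lambda=W^{(\lceil\log^2n\rceil)}$. Then $|\Lambda|=n+o(n)$ and $|\partial\Lambda|=o(n)$. Let $P_h$ be the Gibbs law in $\Lambda$ with parameter $\bt^1+h$ and empty boundary condition. It is an exponential family in $h$, with sufficient statistic
\[
T_f=\sum_{\{u,v\}\subset\bX}f(|u-v|)=\sum_{\Delta_i\subset\Lambda}T_{f,i},\qquad T_{f,i}=\frac12\sum_{u\in\bX\cap\Delta_i}\ \sum_{v\in\bX\setminus u}f(|u-v|).
\]

\medskip\noindent\underline{Step 1: the tilt selects the phase.}
We claim that, uniformly over $\|h\|_\infty\le\nu$,
\begin{equation}\label{tilt}
\E_hT_{a^{-2}}\le\frac n4\big(D+C\xi+o(1)\big).
\end{equation}
Let $\Psi(\bt)=\log\mathcal Z_\Lambda(\emptyset)$ for the parameter $\bt$. With $\Lambda^-=\Lambda\setminus\partial\Lambda$, every $\eta$ satisfies
\[
\mathcal Z_{\Lambda^-}(\emptyset)\le\mathcal Z_\Lambda(\eta)\le e^{\bar\lambda|\partial\Lambda|}\mathcal Z_{\Lambda^-}(\emptyset).
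\]
So $\log\mathcal Z_\Lambda(\eta)=\Psi(\bt)+o(n)$ uniformly in $\eta$. Apply Jensen's inequality under $P_*$ given the outside of $\Lambda$, and under $P_h$. This gives
\[
\Psi(\bt^\circ)-\Psi(\bt^1)\le\frac{tn}2\int\psi aw+o(n),\qquad t\,\E_hT_\psi\le\Psi(\bt^\circ+h)-\Psi(\bt^1+h).
\]
Adding $h$ changes $\Psi$ by at most $Cn\nu$. Hence $\E_hT_\psi\le\frac n2\int\psi aw+o(n)$. Since $|\E_hT_f|\le Cn\|f\|_1$, \eqref{tilt} follows.

\medskip\noindent\underline{Step 2: distant points affect few directions.}
Fix an integer $L>4s+2$. For a cell $\Delta_i\subset\Lambda$, put $\Lambda_j=\Delta_i^{(j)}\cap\Lambda$ and
\[
G_if(\eta)=\E_0[T_{f,i}\mid\bX\setminus\Lambda_L=\eta].
\]
This function depends only on $\eta\cap\Lambda_{L+1}$, and we set it to zero when the hard core is violated. We view $G_i$ as an operator from $L^2(w)$ to $L^2(\Pi_{\Lambda_{L+1}})$. We claim that its singular values satisfy
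\begin{equation}\label{sing}
s_m(G_i)\le Cm^{-L/2}.
\end{equation}

The map $f\mapsto T_{f,i}$ is bounded into $L^2(\Pi_{\Lambda_1})$. Conditional expectation given the outside of $\Lambda_j$ is an integral operator
\[
\mathsf K_j:L^2(\Pi_{\Lambda_j})\to L^2(\Pi_{\Lambda_{j+1}})
\]
with kernel $\mathsf d_{\Lambda_j}$. By \eqref{dom} this kernel is square integrable, so $\mathsf K_j$ is Hilbert--Schmidt and $s_m(\mathsf K_j)\le Cm^{-1/2}$. The tower property gives $G_if=\mathsf K_L\cdots\mathsf K_1T_{f,i}$. The inequality $s_{m+m'-1}(\mathsf K\mathsf K')\le s_m(\mathsf K)s_{m'}(\mathsf K')$ now proves \eqref{sing}.

Up to translation, the number of different operators $G_i$ is bounded, since $\Lambda_{L+1}$ has a bounded number of possible shapes.

\medskip\noindent\underline{Step 3: the prior.}
For $1\le j\le J$, let $B=\{k:x_{j-1}K_0<k\le x_jK_0\}$ and $\mu_B=x_j^{-s}-1$. Let $V_B^\circ$ be the subspace of $\operatorname{span}(\varphi_k:k\in B)$ orthogonal to the first $\lfloor\sqrt{K_0}\rfloor$ right singular vectors of every $G_i$. Its codimension in that span is $O(\sqrt{K_0})$. By \eqref{sing} and $L>4s$,
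\begin{equation}\label{small}
\|G_if\|_{L^2(\Pi)}\le CK_0^{-L/4}\|f\|=o\big(\sqrt{K_0/n}\big)\|f\|\qquad\text{for }f\in V_B^\circ.
\end{equation}
Let $\sP_B^\circ$ be the projection onto $V_B^\circ$, and regard $a^{-1}$ as a multiplication operator. Take $h=\sum_Bh_B$, where the $h_B\in V_B^\circ$ are independent centred Gaussian vectors with covariances
\[
\Gamma_B=\frac{2\mu_B}{n}\,\sP_B^\circ\,a^{-1}\,\sP_B^\circ.
\]
We write $\EE$ for expectation over $h$.

For a cosine polynomial $\chi$, the operator $(1-\sP_B)\chi\sP_B$ has bounded rank. In general $\|\chi\sP_B\|_{\HS}^2\le2|B|\|\chi\|^2$. Approximating $a^{-1}$ in $L^2(w)$ therefore gives $\|\sP_B^\circ a^{-1}\sP_B^\circ-a^{-1}\sP_B\|_{\HS}=o(\sqrt{K_0})$. With \eqref{equi}, uniformly over $\|\chi\|_\infty\le C$,
\begin{equation}\label{szego}
\tr\Gamma_B=\frac{\mu_B|B|}{n}(D+o(1)),\qquad
\tr(\chi\Gamma_B^2)=\frac{4\mu_B^2|B|}{n^2}\Big(\int\chi a^{-2}w+o(1)\Big).
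\end{equation}

By \eqref{budget} and \eqref{szego}, the quadratic form $\sum k^{2s}\langle h,\varphi_k\rangle^2$ has mean at most $Q''+o(1)$. Its variance is $O(1/K_0)$. Nikolskii's inequality gives $\EE\|h\|_\infty^q\le CK_0(K_0/n)^{q/2}$ for all $q\ge2$. So the event $\{\|h\|_\infty\ge\nu\}$ has probability smaller than any power of $n$. Consequently the event
\[
\mathcal H=\{\|h\|_\infty<\nu,\ (\bt^1+h,P_h)\in\mathcal P_n(\epsilon)\}
\]
has probability tending to one.

To define the sampling law for every $h$, we replace $P_h$ by $P_{\bar h}$, where $\bar h=h\min(1,\nu/\|h\|_\infty)$. The map $h\mapsto\bar h$ is Lipschitz, and the scores have polynomially bounded moments. The event $\{\|h\|_\infty\ge\nu\}$ therefore contributes less than any power of $n$ to the expectations in Steps 4 and 5, and we omit these terms.

\medskip\noindent\underline{Step 4: the Fisher information.}
Let $\mathcal I_B(h)$ be the Fisher information matrix for $h_B$. It is the Jacobian in $h_B$ of the mean of the sufficient statistic. Gaussian integration by parts gives
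\begin{equation}\label{ibp}
\EE\tr(\Gamma_B^2\mathcal I_B(h))=\EE\,\E_hT_f,\qquad\text{where }f=\Gamma_Bh_B\in V_B^\circ.
\end{equation}
So only a first moment has to be computed.

Fix a cell $\Delta_i$ and condition on $\eta=\bX\setminus\Lambda_L$. Let $N$ be the number of points of $\eta$ in $\Lambda_{L+1}$. The conditional law is an exponential family in $h$, whose statistic $T_h'$ sums $h$ over the pairs that meet $\Lambda_L$. Put $\mathsf C^\eta(f,h)=\operatorname{Cov}_0(T_{f,i},T'_h\mid\eta)$. Taylor's formula along the segment from $0$ to $h$ gives
\begin{equation}\label{taylor}
\E_h[T_{f,i}\mid\eta]=G_if(\eta)+\mathsf C^\eta(f,h)+O\big(e^{CN}\|f\|\,\|h\|\,\|h\|_\infty\big).
\end{equation}
Indeed, the second derivative is a third cumulant. As in Lemma~\ref{L1}(iii), it is bounded by $Ce^{CN}\|f\|\,\|h\|_4^2$.

Write $G_if(\eta)=\int fa^\eta w$, where $0\le a^\eta\le C$. In the covariance, the terms with the same pair in both statistics give $\int fha^\eta w$. In every other term, the pair in $T_h'$ has a point in $\Lambda_L$ that does not belong to the pair in $T_{f,i}$; here we use $L\ge3$. Integrating over that point first shows that
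\[
\mathsf C^\eta(f,h)=\int fha^\eta w+\mathsf R^\eta(f,h),\qquad|\mathsf R^\eta(f,h)|\le Ce^{CN}\|f\|_1\|h\|_1.
\]
In particular $\|\mathsf R^\eta\|_{\HS}\le Ce^{CN}$.

For fixed $\eta$, the variable $\mathsf C^\eta(\Gamma_Bh_B,h)$ is a Gaussian quadratic form. Its standard deviation is $O(e^{CN}\sqrt{K_0}/n^2)$. By \eqref{szego}, its mean is
\[
\tr(\mathsf C^\eta\Gamma_B^2)=\frac{4\mu_B^2|B|}{n^2}G_i(a^{-2})(\eta)+o\big(e^{CN}K_0/n^2\big).
\]

The law of $\eta$ depends on $h$. However, \eqref{dom} gives $\E_h|F|\le C\|F\|_{L^2(\Pi)}$ for every function $F$ of the configuration in $\Lambda_{L+1}$, uniformly in $h$. We apply this to each error term and then take $\EE$. Note that $\EE\|f\|^2\le CK_0/n^3$ and $\EE\|h\|^2\le CK_0/n$. The first term of \eqref{taylor} contributes $o(K_0/n^2)$ by \eqref{small}. So do the remainder, since $\|h\|_\infty\le\nu$, and the fluctuation of the quadratic form.

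Finally, $\E_hG_i(a^{-2})=\E_hT_{a^{-2},i}+O(\nu)$. Summing over the cells and using \eqref{ibp} and \eqref{tilt}, we find
\begin{equation}\label{fisher}
\EE\tr(\Gamma_B^2\mathcal I_B(h))=\frac{4\mu_B^2|B|}{n^2}\EE\,\E_hT_{a^{-2}}+o\Big(\frac{K_0}n\Big)\le\frac{\mu_B^2|B|}{n}\big(D+C\xi+o(1)\big).
\end{equation}

\medskip\noindent\underline{Step 5: van Trees' inequality.}
On $\mathcal H$, the ellipsoid constraint gives $\|h\|^2\le Q(x_0K_0)^{-2s}$. Given an estimator $\check g$, let $\check h$ be the projection of $\sum_B\sP_B^\circ(\check g-g^1)$ onto the ball defined by this inequality. On $\mathcal H$ we have $\|\check h-h\|\le\|\check g-g^1-h\|$. The complement of $\mathcal H$ contributes $o(K_0/n)$ to the Bayes risk of $\check h$. So the maximal risk of $\check g$ is at least $\EE\,\E_h\|\check h-h\|^2-o(K_0/n)$.

Let $\sigma_B$ be the gradient in $h_B$ of the logarithm of the joint density of $(h,\bX)$. Integration by parts, and the fact that the likelihood score is centred, give
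\[
\EE\,\E_h\langle\check h_B-h_B,\Gamma_B\sigma_B\rangle=\tr\Gamma_B,\qquad
\EE\,\E_h\|\Gamma_B\sigma_B\|^2=\tr\Gamma_B+\EE\tr(\Gamma_B^2\mathcal I_B(h)).
\]
By the Cauchy--Schwarz inequality, \eqref{szego} and \eqref{fisher},
\[
\EE\,\E_h\|\check h_B-h_B\|^2\ge\frac{\mu_B}{1+\mu_B}\,\frac{|B|D}{n}\,(1-C\xi-o(1)).
\]
Since $\mu_B/(1+\mu_B)=1-x_j^s$, the maximal risk is at least
\[
(1-C\xi-o(1))\frac{DK_0}{n}\sum_{j=1}^J(1-x_j^s)(x_j-x_{j-1}).
\]
Let $n\to\infty$ and $\xi\to0$. Refine the partition, so that the sum tends to $s/(s+1)$. Then let $Q'\to Q$ and take the supremum over $P_*$. This proves (ii).

\medskip\noindent\underline{Step 6: stationary laws.}
We use the disagreement coupling of Last and Otto \cite[Section 6]{lo}, which extends \cite{hh}. It says the following for a conditional intensity of range $1$ bounded by $\bar\lambda$. Two Gibbs processes in $\Lambda$ with different boundary conditions can be realized as subsets of one Poisson process of intensity $\bar\lambda$. Moreover, every point where they differ is joined to a boundary point by a chain of Poisson points with steps at most $1$.

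Let $P$ be a stationary Gibbs law for $\bt^1+h$, and condition it on the outside of $\Lambda$. The total variation distance between $P$ and $P_h$ on $W^{(2)}$ is at most the probability of a chain from $W^{(2)}$ to the complement of $\Lambda$. Such a chain has at least $m=\lfloor\log^2n\rfloor-4$ steps inside $\Lambda$.

Under the low-activity condition, for small $\epsilon$ we can take $\bar\lambda$ with $\bar\lambda|\cB(0,1)|<1$. Counting chains then bounds this probability by $Cn(\bar\lambda|\cB(0,1)|)^m$. If $d=1$, the chain must visit $m$ consecutive cells next to one of the boundedly many endpoints of $W^{(2)}$. This has probability at most $C(1-e^{-\bar\lambda})^m$.

In both cases the distance tends to $0$, uniformly over $h\in\mathcal H$. On $\mathcal H$, the loss $\|\check h-h\|^2$ is at most $CK_0/n$. Replacing $P_h$ by $P$ therefore changes its expectation by $o(K_0/n)$, and Step 5 proves (iii). \qed

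\end{document}
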